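\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}

\title{An exact test for the almost sure growth of associated random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For independent summands, the almost sure growth of the partial sums $S_n$ can be read off from their one-dimensional distributions. We prove that the same holds for every centered stationary associated random field on $\Z^d$, however strong its dependence. For a wide class of normalizing functions $b$, the value of $\limsup S_n/b(n)$ is the infimum of those $c$ for which $\sum n^{-1}\P(S_n>cb(n))$ converges. We assume no moment beyond the first and no condition on covariances. In particular, the Baum--Katz series condition is necessary and sufficient for the Marcinkiewicz--Zygmund strong law of large numbers (SLLN). We apply the test to mixed moving averages with arbitrary non-negative kernels, to stable fields, and to the critical planar Ising model, for which we obtain a law of the iterated logarithm with its exact constant.
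\end{abstract}

\section{Introduction}

Let $S_n$ be the partial sums of centered i.i.d.\ random variables and let $\gamma\in(1,2)$. By the Marcinkiewicz--Zygmund theorem, $n^{-1/\gamma}S_n\to0$ a.s.\ exactly when the summands have a finite moment of order $\gamma$. Baum and Katz \cite{BK} showed that this is also equivalent to
\begin{equation}\label{eq:BK}
\sum_{n\ge1}\frac1n\,\P\big(|S_n|>\varepsilon n^{1/\gamma}\big)<\infty\quad\text{for all }\varepsilon>0,
\end{equation}
and Chow \cite{Chow} gave a version with integrated tails. Criteria of this form go back to Khintchine's test for upper functions of L\'evy processes \cite{Khi}; see \cite{EL} for their role in laws of the iterated logarithm (LIL).

Under dependence, moments no longer decide the rate of growth, and most known results give sufficient conditions only. Examples are \cite{Rio} for mixing sequences and \cite{GK} for superpositions of Ornstein--Uhlenbeck (supOU) processes. Grahovac, Kevei and Mihal\v{c}i\'c \cite{GKM} recently treated mixed moving average (MMA) processes with non-negative kernels. They found that a Marcinkiewicz--Zygmund-type SLLN persists under strong dependence, given an integrability condition and two conditions on the shape of the kernel. This raises the question of what determines the almost sure growth of a strongly dependent process exactly.

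We answer this question for all positively dependent processes in the sense of association. Let $(X_x)_{x\in\Z^d}$ be a centered, stationary and associated random field, and let $S_n$ be its sum over a cube of side $n$. Let $b$ be regularly varying with index in $(0,d)$. Our main result is that, in the ergodic case,
\begin{equation}\label{eq:main-intro}
\limsup_{n\to\infty}\frac{S_n}{b(n)}
=\inf\Big\{c>0:\ \sum_{n\ge1}\frac1n\,\P\big(S_n>cb(n)\big)<\infty\Big\}\quad\text{a.s.}
\end{equation}
Ergodicity is not needed if the right-hand side is finite. In particular, \eqref{eq:BK} is necessary and sufficient for the Marcinkiewicz--Zygmund SLLN for every centered stationary associated sequence.

The class covered is large. It contains the integrable MMA processes of \cite{GKM}, other infinitely divisible processes with non-negative kernels, Gaussian fields with non-negative covariances \cite{Pitt}, and systems satisfying the FKG inequality \cite{FKG}, such as ferromagnets and percolation. For each of these, \eqref{eq:main-intro} reduces a question about sample paths to a tail estimate for a single random variable. For MMA processes we remove the kernel conditions and the logarithmic loss in \cite{GKM} for $\gamma>1$. For the magnetization of the critical planar Ising model we obtain
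\[
\limsup_{n\to\infty}\frac{S_n}{n^{15/8}(\log\log n)^{1/16}}=(16D^{15})^{1/16}\quad\text{a.s.},
\]
where $D$ is the amplitude of the critical isotherm.

The limit theory of associated variables, starting with Newman's central limit theorem \cite{New}, rests on covariance estimates; see \cite{BS}. Strong laws under conditions on covariances or truncated covariances were proved by Birkel \cite{Bir} and Louhichi \cite{Lou}. The LIL and strong approximations in \cite{Bal,Bul,Dab,LW,Yu} concern fields with finite variance and summable covariances. We know of no earlier necessary and sufficient condition for general associated sequences, even for $b(n)=n^{1/\gamma}$.

The main difficulty is the divergence half of \eqref{eq:main-intro}. The events $\{S_n>cb(n)\}$ are positively correlated, which is the wrong direction for the second Borel--Cantelli lemma, and there is no decay of dependence to appeal to. We show that association itself separates the scales: after averaging over translations, the covariance between a large deviation and what happens at a smaller scale decays geometrically in the number of scales between them. A second ingredient is a reverse maximal inequality, which converts a one-sided almost sure bound into a bound for $\E|S_n|$. Its proof uses Whitney and Calder\'on--Zygmund coverings, in the spirit of the reverse inequalities of Stein \cite{Ste} and Ornstein \cite{Orn} for non-negative functions.

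Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Applications follow in Section~\ref{sec:examples}, and the proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries and assumptions}\label{sec:prelim}

We write $u^+=\max\{u,0\}$ and $u^-=(-u)^+$, and $|x|$ is the maximum norm on $\Z^d$. Put $B_n=\{0,\dots,n-1\}^d$ and $B_0=\emptyset$. A \emph{cube} of side $n$ is a translate of $B_n$, and a \emph{box} is a product of $d$ integer intervals. For a random field $X=(X_x)_{x\in\Z^d}$ and a finite set $A$, let
\[
S(A)=\sum_{x\in A}X_x,\qquad S_n=S(B_n).
\]

\subsection{Associated random fields}

The field $X$ is \emph{associated} \cite{EPW} if $\Cov(U,V)\ge0$ for all bounded, coordinatewise non-decreasing functions $U,V$ of finitely many $X_x$. We call a random variable or an event \emph{increasing} if it is a non-decreasing function of $X$. All those used below depend on finitely many coordinates or are monotone limits of such. By approximation, $\Cov(U,V)\ge0$ whenever $U$ and $V$ are increasing, $U$ is integrable and $V$ is bounded.

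Independent variables are associated. Association is preserved by non-decreasing maps, by limits in distribution and by passing from $X$ to $-X$.

We also use Wiener's ergodic theorem and maximal inequality \cite[Chapter 6]{Kre}. For a stationary integrable field, $n^{-d}S_n$ converges a.s.\ and in $L^1$ to the conditional expectation of $X_0$ given the invariant events. For a stationary field $\Xi\ge0$ and $t>0$,
\begin{equation}\label{eq:wiener}
\P\Big(\sup_{k\ge0}\,(2k+1)^{-d}\sum_{|z|\le k}\Xi_z>t\Big)\le \frac{C_d\,\E\Xi_0}{t}.
\end{equation}

\subsection{Assumptions}

\begin{assumption}\label{as:X}
The field $X$ is strictly stationary and associated, $\E|X_0|<\infty$ and $\E X_0=0$.
\end{assumption}

\begin{assumption}\label{as:b}
The function $b\colon[1,\infty)\to(0,\infty)$ is non-decreasing, and $b(t)/t^{d-\kappa}$ is non-increasing for some $\kappa>0$.
\end{assumption}

Thus
\begin{equation}\label{eq:b}
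b(t)\le b(\theta t)\le\theta^{d-\kappa}b(t)\le\theta^d b(t),\qquad t,\theta\ge1.
\end{equation}
Our results are unchanged if $b$ is replaced by an asymptotically equivalent function. They therefore apply to every regularly varying $b$ with index in $(0,d)$.

The next lemma collects the elementary consequences of association that we need. Part (ii) is known from risk theory \cite{DDR}, and part (iii) is a form of the Newman--Wright inequality \cite{NW}.

\begin{lemma}\label{lem:basic}
Let Assumption~\ref{as:X} hold and let $t\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $U,V$ are increasing and integrable and $\E V=0$, then $\E(U-t)^+\le\E(U+V-t)^+$. In particular, $\E(S(A)-t)^+$ and $\E|S(A)|$ are non-decreasing in $A$.
\item If $Y_1,\dots,Y_N$ are increasing and integrable, and $Y_1',\dots,Y_N'$ are independent with the same marginal laws, then $\E(\sum Y_i'-t)^+\le\E(\sum Y_i-t)^+$.
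\item For $u>0$, $\P(\max_{m\le n}S_m>t+u)\le u^{-1}\E(S_n-t)^+$.
\item If a box $R\subset B_n$ has a side of length at most $k\le n$, then $\E|S(R)|\le C(k/n)^{1/2}\,\E|S_n|$, with $C$ an absolute constant.
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{The test}

Let $\Gamma=\limsup_{n\to\infty}S_n/b(n)$. With $\inf\emptyset=\infty$, define
\begin{align*}
c_P&=\inf\Big\{c>0:\ \sum_n n^{-1}\,\P\big(S_n>cb(n)\big)<\infty\Big\},\\
c_M&=\inf\Big\{c>0:\ \sum_n n^{-1}\,\P\big(\max_{m\le n}S_m>cb(n)\big)<\infty\Big\},\\
c_E&=\inf\Big\{c>0:\ \sum_n n^{-1}\,\E\big(S_n/b(n)-c\big)^+<\infty\Big\}.
\end{align*}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:X} and \ref{as:b}, the constants $c_P$, $c_M$ and $c_E$ have a common value $c_*=c_*(X)\in[0,\infty]$. If $c_*<\infty$, or if $X$ is ergodic, then
\[
\limsup_{n\to\infty}\frac{S_n}{b(n)}=c_*\quad\text{a.s.}
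\]
In the remaining case, $\P(\Gamma=\infty)>0$.
\end{theorem}

The last sentence cannot be improved, as the field $X_x\equiv X_0$ shows. The theorem is one-sided and assumes nothing about the lower tail of $S_n$ beyond integrability. Applied to $-X$, it gives the lower limit.

\subsection{Strong laws and comparison}

Applying Theorem~\ref{thm:main} to $X$ and $-X$ with $b(t)=t^{d/\gamma}$ gives the following.

\begin{cor}\label{cor:MZ}
Let Assumption~\ref{as:X} hold and let $\gamma\in(1,2)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $n^{-d/\gamma}S_n\to0$ a.s.;
\item $\sum_n n^{-1}\P(|S_n|>\varepsilon n^{d/\gamma})<\infty$ for all $\varepsilon>0$;
\item $\sum_n n^{-1}\P(\max_{m\le n}|S_m|>\varepsilon n^{d/\gamma})<\infty$ for all $\varepsilon>0$;
\item $\sum_n n^{-1}\E(n^{-d/\gamma}|S_n|-\varepsilon)^+<\infty$ for all $\varepsilon>0$.
\end{enumerate}
\end{cor}

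For $\gamma\le1$, the strong law for an integrable field is settled by the ergodic theorem.

Since $c_E$ is defined through convex functions, almost sure growth is monotone in the convex order of the individual sums. No coupling of the paths is required. This also extends two classical converses to associated fields: that of Marcinkiewicz and Zygmund, and Strassen's converse to the LIL \cite{Str}. Put $\sigma^2=\sum_x\Cov(X_0,X_x)$ if $\E X_0^2<\infty$, and $\sigma^2=\infty$ otherwise.

\begin{cor}\label{cor:compare}
Let Assumptions~\ref{as:X} and \ref{as:b} hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $X'$ satisfies Assumption~\ref{as:X} and $\E(S_n'-t)^+\le\E(S_n-t)^+$ for all $n$ and $t$. Then $c_*(X')\le c_*(X)$. This applies to $X_x'=g(X_x)-\E g(X_0)$ for every non-decreasing $1$-Lipschitz $g$.
\item If $\gamma\in(1,2)$ and $n^{-d/\gamma}S_n\to0$ a.s., then $\E|X_0|^\gamma<\infty$.
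\item If $b(t)\sim(2t^d\log\log t)^{1/2}$, then $c_*\ge\sigma$. In particular, an almost surely finite upper limit in the LIL forces finite variance and summable covariances.
\end{enumerate}
\end{cor}

\subsection{Continuous time}

Let $(X(t))_{t\in\R}$ be a measurable, strictly stationary process with associated finite-dimensional distributions and mean zero. Put $X^*(t)=\int_0^tX(u)\,\dd u$ and $X_k=X^*(k+1)-X^*(k)$, so that $S_n=X^*(n)$.

\begin{cor}\label{cor:cont}
The sequence $(X_k)$ satisfies Assumption~\ref{as:X}, and Theorem~\ref{thm:main} with $d=1$ remains true when $\Gamma$ is replaced by $\limsup_{t\to\infty}X^*(t)/b(t)$.
\end{cor}

\subsection{Sharpness of the assumptions}

Let $d=1$ and $\gamma\in(1,2)$. Without association, neither of conditions (i) and (ii) in Corollary~\ref{cor:MZ} implies the other.

First, take $X_k=\xi_{k+1}-\xi_k$, where the $\xi_k$ are i.i.d.\ with $\E|\xi_0|<\infty=\E|\xi_0|^\gamma$. Then (ii) holds by Markov's inequality, while (i) fails. This process is a moving average with a signed kernel.

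Next, let $\P(J=j)=2^{-j}$ for $j\ge1$. Given $J=j$, let $X$ be centered Gaussian with covariance $\exp(-|k|/l_j)$, where $l_j=\exp(4^j)$. Then (i) holds. For $n\le l_j$ the conditional variance of $S_n$ is at least $n^2/e$, so the series in (ii) is at least a constant times $2^{-j}\log l_j=2^j$ for every $j$. Hence (ii) fails, although all covariances are positive.

Finally, $\kappa=0$ cannot be allowed. Take a Gaussian sequence whose covariance is convex on $k\ge0$, decreases to zero, and equals $1/\log\log\log k$ for large $k$. It is associated and ergodic, so $S_n/n\to0$ a.s. But $\P(S_n>cn)\ge(\log\log n)^{-c^2}$ for large $n$, so $c_P=\infty$ for $b(t)=t$.

\section{Examples}\label{sec:examples}

\subsection{Mixed moving average processes}

Let $(V,\pi)$ be a $\sigma$-finite measure space. Let $\Lambda$ be a homogeneous L\'evy basis on $V\times\R$ with control measure $\pi\times\Leb$, Gaussian coefficient $\tau^2$ and L\'evy measure $\lambda$. Consider
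\[
X(t)=\int_{V\times\R}f(x,t-s)\,\Lambda(\dd x,\dd s),
\]
where $f\ge0$ is $\Lambda$-integrable, $0<\int f\,\dd(\pi\times\Leb)<\infty$ and $\E|X(0)|<\infty$. After subtracting a constant from $X$, we may assume that $\Lambda$ is centered.

The process $X$ is a limit of non-negative combinations of independent variables, so it is associated. It is also mixing \cite{FS}. Corollary~\ref{cor:cont} therefore identifies $\limsup X^*(t)/b(t)$ for every such kernel. The law that enters the test is explicit, since by \cite[Lemma 2.1]{GKM}
\[
X^*(t)=\int F_t\,\dd\Lambda,\qquad F_t(x,s)=\int_0^tf(x,u-s)\,\dd u.
\]
Often no computation with $F_t$ is needed. Put $f_1(x)=\int_\R f(x,v)\,\dd v$ and
\[
I_\gamma=\tau^2\int_Vf_1^2\,\dd\pi+\int_V\int_\R\min\big\{|zf_1(x)|^2,\,|zf_1(x)|^\gamma\big\}\,\lambda(\dd z)\,\pi(\dd x).
\]

\begin{theorem}\label{thm:MMA}
Let $X$ be as above and let $b$ satisfy Assumption~\ref{as:b} with $d=1$.
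\begin{enumerate}[label=(\roman*)]
\item Suppose that $I_1<\infty$, and consider the centered L\'evy process $L(t)=\int f_1(x)\bone(0<s\le t)\,\Lambda(\dd x,\dd s)$. Then, for either choice of sign,
\[
\limsup_{t\to\infty}\frac{\pm X^*(t)}{b(t)}\le\limsup_{t\to\infty}\frac{\pm L(t)}{b(t)}\quad\text{a.s.}
\]
\item If $\gamma\in(1,2)$ and $I_\gamma<\infty$, then $t^{-1/\gamma}X^*(t)\to0$ a.s.
\item Whether $I_2=(\tau^2+\int z^2\,\lambda(\dd z))\int f_1^2\,\dd\pi$ is finite or not,
\[
\limsup_{t\to\infty}\frac{\pm X^*(t)}{\sqrt{2t\log\log t}}=I_2^{1/2}\quad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

Condition $(C_\gamma)$ of \cite{GKM} says that the double integral in $I_\gamma$ is finite over $\{|z|f_1>1\}$. For $\gamma>1$, the integral over the complement is finite under the hypotheses of Theorems 3.1 and 3.2(i) there. Indeed, those hypotheses give $\int_{|z|>1}|z|\,\lambda(\dd z)<\infty$ and some $\beta\in[1,2]$ with $\int_{|z|\le1}|z|^\beta\lambda(\dd z)<\infty$ and $f_1\in L^\beta(\pi)$. On the complement, the integrand is at most $|z|f_1$ and at most $|zf_1|^\beta$.

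Hence, for $\gamma>1$, both theorems hold without conditions on the shape of the kernel. The normalization $t^{1/\gamma}\log t$ of the second is replaced by $t^{1/\gamma}$ if $\gamma<2$, and by the exact LIL if $\gamma=2$. Part (i) also explains the form of $(C_\gamma)$: it is the classical moment condition $\E|L(1)|^\gamma<\infty$.

\subsection{Stable fields}

Let $X$ be a stationary, associated, symmetric $\beta$-stable field with $1<\beta<2$, and let $s_n$ be the scale parameter of $S_n$. Any stationary field of stable integrals with non-negative kernels is of this type, including those generated by conservative flows. Since $\P(S_n>t)\asymp\min\{1,(s_n/t)^\beta\}$, Theorem~\ref{thm:main} gives
\[
\frac{S_n}{b(n)}\to0\ \text{ a.s.}\quad\Longleftrightarrow\quad\sum_n\frac1n\min\Big\{1,\Big(\frac{s_n}{b(n)}\Big)^\beta\Big\}<\infty.
\]
If the series diverges and $X$ is ergodic, then $\Gamma=\infty$ a.s.

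For instance, take the supOU kernel $f(x,v)=e^{-xv}\bone(v\ge0)$, a symmetric $\beta$-stable basis, and $\pi(\dd x)=x^\alpha\dd x$ on $(0,1)$ with $0<\alpha<\beta-1$. Here $I_1=\infty$, and the weak limit has dependent increments; see \cite{GM}. We have
\[
\int_\R F_t(x,s)^\beta\,\dd s\asymp\min\{t,x^{-1}\}^\beta\max\{t,x^{-1}\},
\]
so $s_n\asymp n^{1-\alpha/\beta}$. Thus $X^*(t)=o(t^{1-\alpha/\beta}(\log t)^\theta)$ a.s.\ if and only if $\theta>1/\beta$. In this regime \cite[Theorem 3.2(ii)]{GKM} gives the upper bound $t^{1-\alpha/\beta+\varepsilon}$.

\subsection{The critical Ising model}

Let $X$ be the spin field of the nearest-neighbor Ising model on $\Z^2$ at the critical temperature. It satisfies Assumption~\ref{as:X} by the FKG inequality, and its covariances are not summable. Let $\mathcal M(h)$ be the mean spin after the Gibbs weight is multiplied by $\exp(h\sum_xX_x)$. Camia, Garban and Newman \cite{CGN} proved that $\mathcal M(h)\asymp h^{1/15}$. Camia, Jiang and Newman \cite{CJN} proved that the limit
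\begin{equation}\label{eq:D}
D=\lim_{h\downarrow0}h^{-1/15}\mathcal M(h)\in(0,\infty)
\end{equation}
exists.

\begin{theorem}\label{thm:ising}
For the critical planar Ising model,
\[
\limsup_{n\to\infty}\frac{\pm S_n}{n^{15/8}(\log\log n)^{1/16}}=(16D^{15})^{1/16}\quad\text{a.s.}
\]
\end{theorem}

The exponent $1/16$ matches the tail $\exp(-cx^{16})$ found in \cite{CGN2} for the continuum magnetization field.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes a constant that may change from line to line, and $C_d$ one that depends only on $d$. We often use that $\E U^+=\E U^-=\E|U|/2$ for centered $U$. We abbreviate
\[
a(n,c)=\E\big(S_n/b(n)-c\big)^+.
\]

\subsection{Proof of Lemma~\ref{lem:basic}}

(i) We have $(U+V-t)^+\ge(U-t)^++V\bone(U>t)$, and the last term has non-negative mean.

(ii) For two summands, integrate $\P(Y_1>s,\,Y_2>t-s)\ge\P(Y_1>s)\P(Y_2>t-s)$ over $s\in\R$. The two sides become $\E(Y_1+Y_2-t)^+$ and $\E(Y_1'+Y_2'-t)^+$. In general, apply this to $Y_1+\dots+Y_{N-1}$ and $Y_N$, condition on $Y_N'$ and use induction.

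(iii) The events $E_m=\{\max_{j\le m}S_j>t+u\}$ are increasing. With $E_0=\emptyset$,
\[
\E[(S_n-t)\bone_{E_n}]=\sum_{m=1}^n\E[(S_m-t)\bone_{E_m\setminus E_{m-1}}]+\sum_{m=1}^{n-1}\E[(S_{m+1}-S_m)\bone_{E_m}].
\]
The first sum is at least $u\P(E_n)$, and the second is non-negative.

(iv) The cube $B_n$ contains $N=\lfloor n/k\rfloor\ge n/(2k)$ disjoint translates of $R$. Let $Y_1,\dots,Y_N$ be independent copies of $S(R)$. By (i), (ii), the Marcinkiewicz--Zygmund moment inequality and Jensen's inequality,
\[
\E|S_n|\ge\E\Big|\sum Y_i\Big|\ge C^{-1}\E\Big(\sum Y_i^2\Big)^{1/2}\ge C^{-1}N^{1/2}\,\E|S(R)|.\qquad\qed
\]

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
We have $c_P\le c_M\le c_E$ and $\Gamma\le c_M$ a.s.
\end{lemma}

\begin{proof}
The first inequality is clear. The second follows from Lemma~\ref{lem:basic}(iii), which gives
\[
\P\big(\max_{m\le n}S_m>(c+\varepsilon)b(n)\big)\le a(n,c)/\varepsilon.
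\]

Let $c>c_M$ and $\theta>1$. Let $A_k$ be the event that $S_m>\theta^{2d}cb(m)$ for some $m\in(\theta^{k-1},\theta^k]$. By \eqref{eq:b}, $A_k\subset\{\max_{m\le n}S_m>cb(n)\}$ for each $n\in[\theta^k,\theta^{k+1})$. The sum of $1/n$ over this range tends to $\log\theta$. Hence $\sum_k\P(A_k)<\infty$, and $\Gamma\le\theta^{2d}c$ a.s. Now let $\theta\downarrow1$ and $c\downarrow c_M$.
\end{proof}

\subsection{A bound for the first moment}

We show that finiteness of either side of \eqref{eq:main-intro} implies
\begin{equation}\label{eq:L1}
\E|S_n|\le Kb(n)\quad\text{for some }K<\infty\text{ and all }n.
\end{equation}
We begin with the reverse maximal inequality.

\begin{lemma}\label{lem:reverse}
There is $\delta_d>0$, depending only on $d$, with the following property. Let $X$ satisfy Assumption~\ref{as:X}, let $N^{-d}S_N\to0$ a.s., and let $\zeta>0$. If
\[
\P\Big(\sup_{N\ge1}N^{-d}S_N>\zeta\Big)\le\delta_d,
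\]
then $\E|X_0|\le C_d\zeta$.
\end{lemma}

\begin{proof}
Call $x$ \emph{bad} if $S(x+B_N)>\zeta N^d$ for some $N\ge1$, and \emph{good} otherwise. We cover the bad points, with bounded overlap, by cubes whose lowest corners are good. Define
\[
k(y)=\sup\{k\ge0:\text{ all points of }y+B_k\text{ are bad}\},\qquad
r(x)=\sup_y\Big(k(y)-\frac{|x-y|}{16}\Big).
\]
Then $r\ge0$, $r(x)\ge1$ if $x$ is bad, and the event $\{r(0)>0\}$ is increasing. The event $I=\{r\equiv\infty\}$ is translation invariant. Off $I$, the function $r$ is finite and $|r(x)-r(u)|\le|x-u|/16$.

If $r(0)>0$, there are $y$ and $k\ge1$ such that $|y|<16k$ and all points of $y+B_k$ are bad. The proportion of bad points in $[-17k,17k]^d$ is then at least $35^{-d}$. By \eqref{eq:wiener},
\begin{equation}\label{eq:r0}
\P(r(0)>0)\le C_d\,\P(0\text{ is bad}).
\end{equation}

Work off $I$. For $x$ with $r(x)\ge1/2$, put $m=m(x)=\lceil2r(x)\rceil\in[2r(x),4r(x)]$ and $x'=x-(m,\dots,m)$. Since $k(x')\le r(x)+m/16<m$, the cube $x'+B_m$ contains a good point. Let $y$ be the lexicographically first one, and put $Q_x=y+B_{2m+1}$. Then
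\begin{equation}\label{eq:Qx}
\Z^d\cap\big(x+[0,m]^d\big)\subset Q_x\subset x+[-2m,2m]^d,\qquad S(Q_x)\le\zeta(3m)^d.
\end{equation}
Define
\[
w(u)=\sum_{x:\ r(x)\ge1/2}m(x)^{-d}\,\bone(u\in Q_x)
\]
off $I$, and $w\equiv1$ on $I$. We claim that
\begin{equation}\label{eq:w}
5^{-d}\,\bone(u\text{ is bad})\le w(u)\le36^d\,\bone(r(u)>0).
\end{equation}

This is clear on $I$. Off $I$, suppose that $u\in Q_x$. Then $|u-x|\le8r(x)$, so $r(x)/2\le r(u)\le3r(x)/2$. It follows that $r(u)\ge1/4$, $|u-x|\le16r(u)$ and $m(x)\ge r(u)$. There are at most $(32r(u)+1)^d\le(36r(u))^d$ such points $x$, which gives the upper bound.

Now let $u$ be bad, so that $r(u)\ge1$. There are at least $r(u)^d$ points $x$ with $u-x\in[0,r(u)]^d$. Each of them satisfies $|r(x)-r(u)|\le r(u)/16$, hence $r(x)\ge1/2$ and $r(u)\le m(x)\le5r(u)$. By \eqref{eq:Qx}, $u\in Q_x$ for each of them. This gives the lower bound.

By the ergodic theorem, $\E[X_0\bone_I]=0$. The construction commutes with translations and $w$ is bounded, so stationarity, Fubini's theorem and \eqref{eq:Qx} give
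\[
\E[w(0)X_0]=\E\big[m(0)^{-d}S(Q_0)\,\bone(1/2\le r(0)<\infty)\big]\le3^d\zeta.
\]
Since $X_0^-$ is decreasing and $\{r(0)>0\}$ is increasing, \eqref{eq:w} and association give
\[
\E[w(0)X_0^-]\le36^d\,\P(r(0)>0)\,\E X_0^-.
\]
Finally, $X_0\le\zeta$ if $0$ is good. Therefore
\[
\E X_0^+\le\zeta+5^d\,\E[w(0)X_0^+]\le(1+15^d)\zeta+180^d\,\P(r(0)>0)\,\E X_0^-.
\]
By \eqref{eq:r0}, the coefficient of $\E X_0^-=\E X_0^+$ is at most $1/2$ if $\delta_d$ is small enough.
\end{proof}

\begin{lemma}\label{lem:L1-as}
Suppose that $\P(\Gamma<\infty)=1$, or that $X$ is ergodic and $\P(\Gamma<\infty)>0$. Then \eqref{eq:L1} holds.
\end{lemma}

\begin{proof}
In both cases $N^{-d}S_N\to0$ a.s. In the first case this is because the limit has mean zero and is non-positive.

Call $y$ \emph{regular} if $S(y+B_N)\le cb(N)$ for all $N$. We can fix $c>0$ and $k\ge1$ so that $B_k$ contains a regular point with probability at least $1-\delta_d/2$. In the first case, take $k=1$ and $c$ large. In the second, take $c$ so that the origin is regular with positive probability, and then take $k$ large.

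Let $n>k$, and consider the blocks $nz+B_n$, $z\in\Z^d$. Each $y\in B_k$ splits each block into the boxes $nz+\prod_iJ_i$, where $J_i$ is $[0,y_i)$ or $[y_i,n)$. Call such a box \emph{thin} if $J_i=[0,y_i)$ for some $i$. Let $\Xi_z$ be the sum of $|S(R)|$ over all $y\in B_k$ and all the corresponding thin boxes $R$ of the block $nz+B_n$. By Lemma~\ref{lem:basic}(iv),
\[
\E\Xi_0\le Cn^{-1/2}\,\E|S_n|,
\]
with $C$ independent of $n$.

The cubes $B_{nN}$ and $y+B_{nN}$ differ only by thin boxes from blocks with $z\in B_{N+1}$. So if some $y\in B_k$ is regular, then by \eqref{eq:b}
\[
S_{nN}\le cb(n)N^d+\sum_{z\in B_{N+1}}\Xi_z\quad\text{for all }N\ge1.
\]
By \eqref{eq:wiener}, with probability at least $1-\delta_d/2$ the last sum is at most $C_dN^d\,\E\Xi_0$ for all $N$. Apply Lemma~\ref{lem:reverse} to the field $(S(nz+B_n))_{z\in\Z^d}$. This gives
\[
\E|S_n|\le C\big(b(n)+n^{-1/2}\,\E|S_n|\big),
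\]
with $C$ independent of $n$, and \eqref{eq:L1} follows.
\end{proof}

\begin{lemma}\label{lem:L1-series}
If $c_P<\infty$, then \eqref{eq:L1} holds.
\end{lemma}

\begin{proof}
Let $c>c_P$ and $q(N)=\P(S_N>cb(N))$. Then $\liminf q(N)=0$, so the limit of $N^{-d}S_N$ is non-positive and hence zero. Thus $\E|S_N|=o(N^d)$.

For every $n$,
\[
\min_{n\le N<2n}q(N)\le2\sum_{n\le N<2n}q(N)/N.
\]
Hence, for each large $k$, there are integers $n=N_0\in[2^k,2^{k+1})$ and $N_j\in[2^jn,2^{j+1}n)$, $j\ge1$, such that
\begin{equation}\label{eq:q}
\sum_{j\ge0}q(N_j)\le4^{-d}/2.
\end{equation}

The cubes $Q=2^jnz+B_{2^jn}$, $z\in\Z^d$, are said to have \emph{level} $j$, and those of level $0$ are called blocks. The children of $Q$ are its $2^d$ subcubes of level $j-1$. Put $\widehat Q=2^jnz+B_{N_j}\supset Q$, and call $Q$ \emph{heavy} if $S(\widehat Q)>cb(N_j)$.

The blocks cut $\widehat Q$ into at most $2^{d(j+1)}$ boxes $R$, among which are all the blocks of $Q$. Let $\Theta(Q)$ be the sum of $S(R)^-$ over these boxes. Then $\Theta(Q)$ is decreasing, $\E\Theta(Q)\le2^{d(j+1)}\E S_n^-$ by Lemma~\ref{lem:basic}(i), and
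\begin{equation}\label{eq:theta}
\sum_{\text{blocks }R\subset Q}S(R)^+\le S(\widehat Q)+\Theta(Q).
\end{equation}

Fix $J\ge1$ and $T=B_{2^Jn}$. Let $\mathcal Q$ be the family of cubes in $T$, of levels $1,\dots,J$, that have a heavy child. The maximal elements of $\mathcal Q$ are disjoint and cover all heavy blocks in $T$. A maximal element $Q\ne T$ is not heavy, since otherwise its parent would belong to $\mathcal Q$. If it has level $j$, it contains $2^{dj}$ blocks and satisfies
\[
S(\widehat Q)\le cb(N_j)\le2^dcb(n)\,2^{dj}.
\]
A block $R$ that is not heavy satisfies $S(R)\le cb(n)$. Using \eqref{eq:theta} on the maximal elements, we obtain
\[
\sum_{\text{blocks }R\subset T}S(R)^+\le2^dcb(n)\,2^{dJ}+S(\widehat T)^++\sum_{Q\in\mathcal Q}\Theta(Q).
\]

For $Q$ of level $j$, the event $\{Q\in\mathcal Q\}$ is increasing and has probability at most $2^dq(N_{j-1})$. By association and \eqref{eq:q}, the mean of the last sum is at most
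\[
\sum_{j=1}^J2^{d(J-j)}\cdot2^dq(N_{j-1})\cdot2^{d(j+1)}\,\E S_n^-\le\tfrac12\,2^{dJ}\,\E S_n^-.
\]
Take expectations, divide by $2^{dJ}$ and let $J\to\infty$. This gives $\E S_n^+\le2^dcb(n)+\E S_n^-/2$, that is, $\E|S_n|\le2^{d+2}cb(n)$.

We have this bound for one $n$ in each sufficiently large dyadic interval. Since $\E|S_n|$ is non-decreasing, \eqref{eq:b} gives \eqref{eq:L1}.
\end{proof}

\subsection{The lower bound}

We first show that the far tail at one scale is dominated by the tail at a larger scale.

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:L1}. Let $c>0$, let $M\ge2$ be an integer, and put $H=M^d\max\{4K,2c\}$. Then
\[
a(n,H)\le2M^{-\kappa}a(Mn,c)\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Let $N=M^d$ and $t=Hb(n)$, so that $cb(Mn)\le t/2$. Let $Y_1,\dots,Y_N$ be independent copies of $S_n$. The events
\[
E_i=\Big\{Y_i>t,\ \sum_{j\ne i}|Y_j|\le t/2\Big\}
\]
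are disjoint, and $\sum_jY_j-t/2\ge Y_i-t$ on $E_i$. By Markov's inequality, $\P(\sum_{j\ne i}|Y_j|\le t/2)\ge1/2$. Lemma~\ref{lem:basic}(ii) now gives
\[
\E\big(S_{Mn}-cb(Mn)\big)^+\ge\E\Big(\sum_jY_j-t/2\Big)^+\ge\frac N2\,\E(S_n-t)^+.
\]
The claim follows from $b(Mn)\le NM^{-\kappa}b(n)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If \eqref{eq:L1} holds, then $\Gamma\ge c_E$ a.s.\ and $c_P\ge c_E$.
\end{lemma}

\begin{proof}
If $c_E=0$, then $\liminf\E S_n^+/b(n)=0$. Hence $S_n/b(n)\to0$ a.s.\ along a subsequence, and $\Gamma\ge0$. So suppose that $c_E>0$. Fix $c\in(0,c_E)$ and an integer $M\ge2$ with $M^\kappa\ge4$.

\emph{Step 1: a geometric subsequence.} Take $c'\in(c,c_E)$ and an integer $l\ge1$ with $(1+1/l)^d\le c'/c$. If $n\le N\le(1+1/l)n$, then Lemma~\ref{lem:basic}(i) and \eqref{eq:b} give $a(n,c')\le2^da(N,c)$.

Every $n\ge l$ has such an $N$ of the form $iM^k$ with $l\le i\le lM$. Indeed, choose $k\ge0$ with $l\le n/M^k<lM$ and put $i=\lceil n/M^k\rceil$. Since $\sum_{N/2\le n\le N}1/n\le2$, we get
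\[
\infty=\sum_{n\ge l}\frac{a(n,c')}{n}\le2^{d+1}\sum_{i=l}^{lM}\sum_{k\ge0}a(iM^k,c).
\]
So there is a sequence $n_k=n_0M^k$ such that $a_k=a(n_k,c)$ satisfies $\sum_ka_k=\infty$. Write $b_k=b(n_k)$.

\emph{Step 2: truncation.} With $H$ from Lemma~\ref{lem:tail}, put
\[
\psi(s)=\min\{(s-c)^+,H\},\qquad p_k=\E\psi(S_{n_k}/b_k),\qquad P_J=\sum_{k=0}^Jp_k.
\]
Since $(s-c)^+\le\psi(s)+(s-H)^+$, Lemma~\ref{lem:tail} gives $p_k\le a_k\le p_k+a_{k+1}/2$. Moreover, $a_k\le K$ by \eqref{eq:L1}. Summing over $k$, we obtain
\begin{equation}\label{eq:ap}
\sum_{k=0}^Ja_k\le2P_J+K.
\end{equation}
In particular, $P_J\to\infty$.

\emph{Step 3: separation of scales.} Fix $\eta\in(0,1)$, let $m_k=\lceil\eta n_k\rceil\le n_k$, and define
\[
U_k=m_k^{-d}\sum_{u\in B_{m_k}}\psi\big(S(u+B_{n_k})/b_k\big).
\]
Then $U_k$ is bounded and increasing, and $\E U_k=p_k$. By stationarity, for every $x\in\Z^d$,
\[
\Cov(X_x,U_k)=m_k^{-d}\,\E\big[S(A)\,\psi(S_{n_k}/b_k)\big],\qquad A=x-B_{m_k}.
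\]
As $0\le\psi\le H$, the product in brackets is at most
\[
cb_k\,\psi(S_{n_k}/b_k)+H\big(S(A)-cb_k\big)^+.
\]
The set $A$ is a cube of side at most $n_k$, so $\E(S(A)-cb_k)^+\le b_ka_k$ by Lemma~\ref{lem:basic}(i). Therefore
\begin{equation}\label{eq:covX}
\Cov(X_x,U_k)\le(c+H)\,\eta^{-d}\,n_k^{-d}\,b_k\,a_k\quad\text{for all }x\in\Z^d.
\end{equation}

The function $s-\psi(s)$ is non-decreasing. So association gives, for every finite set $A'$ and every $j$,
\[
\Cov\big(\psi(S(A')/b_j),U_k\big)\le b_j^{-1}\Cov\big(S(A'),U_k\big).
\]
Combining this with \eqref{eq:covX} and \eqref{eq:b}, we find for $j\le k$ that
\[
\Cov(U_j,U_k)\le(c+H)\,\eta^{-d}\,\frac{n_j^d\,b_k}{n_k^d\,b_j}\,a_k\le(c+H)\,\eta^{-d}M^{-\kappa(k-j)}a_k.
\]
By \eqref{eq:ap}, $\Var(\sum_{k\le J}U_k)\le C(P_J+1)$, with $C$ independent of $J$. Chebyshev's inequality gives
\begin{equation}\label{eq:LLN}
P_J^{-1}\sum_{k=0}^JU_k\to1\quad\text{in probability.}
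\end{equation}

\emph{Step 4: return to the cubes $B_N$.} Fix $\varepsilon\in(0,c)$ and put $c_1=(c-\varepsilon)(1+\eta)^{-d}$. Let $n_k\le N\le(1+\eta)n_k$, and let $A\subset B_N$ be a cube of side $n_k$. The set $B_N\setminus A$ is a disjoint union of at most $2d$ boxes, each with a side of length at most $\eta N$. By Lemma~\ref{lem:basic}(iv) and \eqref{eq:L1}, the increasing event $G(N,A)=\{S(B_N\setminus A)\ge-\varepsilon b_k\}$ satisfies
\begin{equation}\label{eq:G}
\P(G(N,A))\ge1-\rho,\qquad\rho=C_dK\eta^{1/2}/\varepsilon.
\end{equation}
Take $\eta$ so small that $\rho<1/2$. By \eqref{eq:b},
\begin{equation}\label{eq:incl}
\{S(A)>cb_k\}\cap G(N,A)\subset\{S_N>c_1b(N)\}.
\end{equation}

Let $N_k=n_k+m_k-1\le(1+\eta)n_k$, so that $u+B_{n_k}\subset B_{N_k}$ for all $u\in B_{m_k}$. Put
\[
V_k=m_k^{-d}\sum_{u\in B_{m_k}}\psi\big(S(u+B_{n_k})/b_k\big)\,\bone_{G(N_k,\,u+B_{n_k})}.
\]
Then $0\le V_k\le U_k$, and $\E V_k\ge(1-\rho)p_k$ by association and \eqref{eq:G}. By Markov's inequality, $\sum_{k\le J}(U_k-V_k)\ge P_J/2$ has probability at most $2\rho$. Together with \eqref{eq:LLN}, this gives
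\[
\liminf_{J\to\infty}\P\Big(\sum_{k\le J}V_k\ge P_J/4\Big)\ge1-2\rho.
\]
Since $P_J\to\infty$, with probability at least $1-2\rho$ we have $V_k>0$ for infinitely many $k$. By \eqref{eq:incl}, it follows that
\begin{equation}\label{eq:end1}
\P(\Gamma\ge c_1)\ge1-2\rho.
\end{equation}

Next, use \eqref{eq:incl} with $A=B_{n_k}$. For every integer $N\in[n_k,(1+\eta)n_k]$, association gives
\[
\P(S_N>c_1b(N))\ge(1-\rho)\,\P(S_{n_k}>cb_k)\ge\frac{p_k}{2H}.
\]
These ranges of $N$ are disjoint, and the sum of $1/N$ over each is at least $\eta/2$. As $\sum_kp_k=\infty$, we obtain
\begin{equation}\label{eq:end2}
c_P\ge c_1.
\end{equation}
In \eqref{eq:end1} and \eqref{eq:end2}, let $\eta\downarrow0$, then $\varepsilon\downarrow0$, and finally $c\uparrow c_E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_P<\infty$, then \eqref{eq:L1} holds by Lemma~\ref{lem:L1-series}. Lemmas~\ref{lem:upper} and \ref{lem:lower} then give $c_P=c_M=c_E=\Gamma$ a.s.

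If $c_P=\infty$, then $c_M=c_E=\infty$ by Lemma~\ref{lem:upper}. Either hypothesis of Lemma~\ref{lem:L1-as} would give \eqref{eq:L1}, and then $\Gamma=\infty$ a.s.\ by Lemma~\ref{lem:lower}, contradicting that hypothesis. Hence $\P(\Gamma=\infty)$ is positive, and it equals one if $X$ is ergodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
Part (i) follows from $c_*=c_E$. For its last claim, apply Lemma~\ref{lem:basic}(i) with $U=S_n'$ and $V=S_n-S_n'$.

For the other parts, fix $m\ge1$ and let $Z_N$ be a random walk whose steps are distributed as $S_m$. The function $\tilde b(t)=b(mt^{1/d})$ satisfies Assumption~\ref{as:b} in dimension one. Let $(k-1)^d<N\le k^d$ and $mk\le n<m(k+1)$. By Lemma~\ref{lem:basic}(i) and (ii),
\[
\E(Z_N-t)^+\le\E(S_n-t)^+,\qquad t\in\R.
\]
Moreover, $b(n)/\tilde b(N)\to1$ uniformly as $k\to\infty$, and the sums of $1/N$ and of $1/n$ over these ranges are both of order $1/k$. So the constant $c_E$ for the walk is at most $c_*(X)$, and Lemma~\ref{lem:upper} gives
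\begin{equation}\label{eq:walk}
\limsup_{N\to\infty}\frac{Z_N}{b(mN^{1/d})}\le c_*(X)\quad\text{a.s.}
\end{equation}

For (ii), apply \eqref{eq:walk} to $\pm X$ with $m=1$ and $b(t)=t^{d/\gamma}$. Then $N^{-1/\gamma}Z_N\to0$ a.s., and the classical converse gives $\E|X_0|^\gamma<\infty$.

For (iii), suppose first that $X_0$ is bounded. Then \eqref{eq:walk} and the Hartman--Wintner LIL give $m^{-d}\Var S_m\le c_*^2$. In general, apply this to the centered truncations of $X$ and use (i) and Fatou's lemma to get the same inequality. Thus $\E X_0^2<\infty$ if $c_*<\infty$. As the covariances are non-negative, $m^{-d}\Var S_m\to\sigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
A measurable stationary integrable process is continuous in $L^1$. So the increments of $X^*$ over the grid $2^{-m}\Z$ are $L^1$-limits of Riemann sums, and they satisfy Assumption~\ref{as:X}. Apply Lemma~\ref{lem:basic}(iii) to them and let $m\to\infty$. By continuity of $X^*$,
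\[
\P\Big(\sup_{0<s\le n}X^*(s)>t+u\Big)\le u^{-1}\E(X^*(n)-t)^+.
\]
The proof of Lemma~\ref{lem:upper} now gives $\limsup_{t\to\infty}X^*(t)/b(t)\le c_E$ a.s. This upper limit is at least $\Gamma$, so the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MMA}}

We may assume that $0<f_1(x)<\infty$ for all $x$. Let $v(x,u)$, $0<u<1$, be the quantile function of the probability density $f(x,\cdot)/f_1(x)$. For fixed $t$, put
\[
g_u(x,s)=f_1(x)\,\bone\big(0<s+v(x,u)\le t\big),
\]
so that $\int_0^1g_u\,\dd u=F_t$. The map $(x,s)\mapsto(x,s+v(x,u))$ preserves $\pi\times\Leb$. Hence, if $I_1<\infty$, then $\int g_u\,\dd\Lambda$ has the law of $L(t)$ for every $u$, and
\[
\int\Big(\tau^2g_u^2+\int_\R\min\{|zg_u|^2,|zg_u|\}\,\lambda(\dd z)\Big)\,\dd(\pi\times\Leb)=tI_1<\infty.
\]
This is the integrability condition of the stochastic Fubini theorem for centered bases \cite[Theorem 3.1 and Remark 3.2]{BB}. It gives $X^*(t)=\int_0^1\big(\int g_u\,\dd\Lambda\big)\dd u$. By Jensen's inequality,
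\[
\E(\pm X^*(t)-y)^+\le\E(\pm L(t)-y)^+,\qquad y\in\R.
\]
The unit increments of $X^*$ and of $L$ are ergodic, so (i) follows from Theorem~\ref{thm:main} and Corollaries~\ref{cor:compare}(i) and \ref{cor:cont}.

If $I_\gamma<\infty$, then $I_1<\infty$ and $\E|L(1)|^\gamma<\infty$. The classical SLLN for $L$ and part (i) give (ii).

For (iii), note that
\[
\frac1t\int_\R F_t(x,s)^2\,\dd s=\iint f(x,u)f(x,v)\Big(1-\frac{|u-v|}{t}\Big)^+\dd u\,\dd v\ \uparrow\ f_1(x)^2.
\]
Therefore $t^{-1}\Var X^*(t)\uparrow I_2$, and Corollary~\ref{cor:compare}(iii) gives the lower bound. If $I_2<\infty$, then $\Var L(1)=I_2$, and the upper bound follows from (i) and the LIL for $L$. \qed

\subsection{Proof of Theorem~\ref{thm:ising}}

For an external field $\mathbf h=(h_x)\ge0$, let $\mu_x(\mathbf h)$ be the mean spin at $x$ in the infinite-volume state obtained with plus boundary conditions. At the critical temperature, $\mu_x(0)=0$. We use two further facts, both of which also underlie \cite[Section 2]{CGN}.
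\begin{itemize}
\item By the GHS inequality \cite{GHS}, all second derivatives of the finite-volume mean spin in the fields are non-positive. Hence $\mu_x(\mathbf h+\mathbf h')\le\mu_x(\mathbf h)+\mu_x(\mathbf h')$.
\item In zero field, the mean spin at the center of a square of radius $k$ with plus boundary conditions is at most $Ck^{-1/8}$.
\end{itemize}
For $x\in B_n$ and $h\ge0$, these facts and monotonicity in the field and in the boundary conditions give
\[
0\le\mathcal M(h)-\mu_x(h\bone_{B_n})\le\mu_x(h\bone_{B_n^c})\le C\operatorname{dist}(x,B_n^c)^{-1/8}.
\]
The derivative of $\log\E e^{hS_n}$ is $\sum_{x\in B_n}\mu_x(h\bone_{B_n})$. Summing over $x$ and integrating in $h$, we obtain
\begin{equation}\label{eq:mgf}
0\le n^2\int_0^h\mathcal M(s)\,\dd s-\log\E e^{hS_n}\le Chn^{15/8}.
\end{equation}

Put $\ell_n=\log\log n$ and $b(n)=n^{15/8}\ell_n^{1/16}$. For fixed $t>0$, take $h=t\ell_n/b(n)\to0$. Then $hn^{15/8}=o(\ell_n)$, and by \eqref{eq:D} the first term in \eqref{eq:mgf} is asymptotic to $\frac{15}{16}Dt^{16/15}\ell_n$. By spin-flip symmetry,
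\[
\lim_{n\to\infty}\ell_n^{-1}\log\E\exp\big(t\ell_nS_n/b(n)\big)=\tfrac{15}{16}D|t|^{16/15},\qquad t\in\R.
\]
The limit is finite and differentiable, and its Legendre transform is $c^{16}/(16D^{15})$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} yields
\[
\P(S_n>cb(n))=(\log n)^{-c^{16}/(16D^{15})+o(1)},\qquad c>0.
\]
Thus $c_P=(16D^{15})^{1/16}$. Since $b$ is regularly varying with index $15/8<2$, Theorem~\ref{thm:main} applies to $X$ and to $-X$. \qed

\end{document}
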